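\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.55cm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{Sidon constants of four frequencies:\\ the sharp bound and its equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sidon constant of a finite set of frequencies is the largest possible ratio between the sum of the moduli of the coefficients of an exponential sum with these frequencies and its supremum norm. For $\{0,1,\ldots,N\}$ this extremal problem goes back to Newman and Shapiro, and the first unsolved case, studied by Neuwirth, is $N=3$. We show that the constant of $\{0,1,2,3\}$ is $5/3$ and that Neuwirth's polynomials are its only extremizers. Every set of four real numbers which is not an arithmetic progression has a strictly smaller constant. We also answer a question of Neuwirth by exhibiting sets of four integers whose real and complex unconditional constants differ.
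\end{abstract}

\section{Introduction}

Let $\Lambda=\{\lambda_0<\cdots<\lambda_N\}\subset\R$, with $N\ge1$, and consider the exponential sums
\[
 f(t)=\sum_{j=0}^N c_je^{i\lambda_jt},
 \qquad c_j\in\C,
 \qquad \norm f_\infty:=\sup_{t\in\R}|f(t)|.
\]
The \emph{Sidon constant} $S(\Lambda)$ is the least number $S$ such that
\[
 \sum_{j=0}^N|c_j|\le S\norm f_\infty
\]
for all of them. It is unchanged by invertible affine maps of the frequencies. Since the mean value of $|f|^2$ is $\sum_j|c_j|^2$, we have $S(\Lambda)\le\sqrt{N+1}$. For $\Lambda=\{0,1,\ldots,N\}$, the problem is to find how large the coefficients of a polynomial of degree $N$ can be, in total, when the polynomial is bounded by $1$ on the unit circle $\T$.

By averaging over a rotated set of $N$th roots of unity, Newman obtained the better estimate
\[
 S(\{0,1,\ldots,N\})\le\sqrt N,
\]
and Shapiro showed that it is attained exactly for $N\in\{1,2,4\}$; see \cite[Chapter~3]{Shapiro1951} and the account in \cite{Neuwirth2026}. The estimate is asymptotically sharp by a theorem of Beller and Newman \cite{BellerNewman1971}. This also follows from the existence of ultraflat polynomials, proved by Kahane \cite{Kahane1980} and refined by Bombieri and Bourgain \cite{BombieriBourgain2009}. Cubic polynomials form the first case in which these results do not give the exact value.

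For three integer frequencies the problem was solved by Neuwirth \cite{Neuwirth2008}. If the differences of the frequencies have greatest common divisor $1$ and the largest of them is $D$, then the Sidon constant is $\sec(\pi/2D)$. In a later note devoted to $\{0,1,2,3\}$, dated 2013 and posted in 2026, he found a one-parameter family of cubic polynomials with ratio $5/3$ \cite{Neuwirth2026}. Together with Newman's bound, this left
\[
 \frac53\le S(\{0,1,2,3\})\le\sqrt3.
\]
Up to normalization, his polynomials are
\begin{equation}\label{eq:models}
 P_\tau(z)=(w-3s)+\frac32(3+s)z+\frac32(3-s)z^2+(w+3s)z^3,
\end{equation}
where $\tau\in\R$, $s=\sin\tau$ and $w=-1+2\sqrt2\,i\cos\tau$. For instance, $P_{\pi/2}(z)=-4+6z+3z^2+2z^3$.

Our main result closes this gap, and it applies to any four frequencies.

\begin{theorem}\label{thm:main}
Let $\lambda_0<\lambda_1<\lambda_2<\lambda_3$ be real numbers and let $f(t)=\sum_{j=0}^3c_je^{i\lambda_jt}$ be nonzero. Then
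\[
 |c_0|+|c_1|+|c_2|+|c_3|\le\frac53\norm f_\infty.
\]
The two sides are equal precisely when the frequencies form an arithmetic progression, say of difference $h$, and
\[
 f(t)=a\,e^{i\lambda_0t}P_\tau(b\,e^{iht})
\]
for some $a\in\C\setminus\{0\}$, $b\in\T$ and $\tau\in\R$. In particular, $S(\{0,1,2,3\})=5/3$.
\end{theorem}

The motivation given in \cite{Neuwirth2026} is a second problem. The number $S(\Lambda)$ is also the \emph{complex unconditional constant} of the exponentials, that is, the least $S$ such that
\[
 \Bigl\|\sum_j\varepsilon_jc_je^{i\lambda_jt}\Bigr\|_\infty
 \le S\,\Bigl\|\sum_jc_je^{i\lambda_jt}\Bigr\|_\infty
\]
for all $c_j\in\C$ and $\varepsilon_j\in\T$. Allowing only $\varepsilon_j=\pm1$ defines the \emph{real unconditional constant} $S_\R(\Lambda)\le S(\Lambda)$. The two constants agree for sets of at most three integers \cite{Neuwirth2008}, and Neuwirth records as undecided whether they can differ for a set of integers \cite{Neuwirth2026}. Since $P_{\pi/2}$ has real coefficients, Theorem~\ref{thm:main} shows that they also agree for $\{0,1,2,3\}$. Nevertheless, four frequencies are enough to separate them.

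\begin{theorem}\label{thm:realcomplex}
Let $\Lambda_m=\{0,1,m,m^2\}$. As $m\to\infty$ through the even integers,
\[
 S_\R(\Lambda_m)\le1+\frac{\pi^2}{8m^2}+O(m^{-3}),
 \qquad
 S(\Lambda_m)\ge1+\frac{2\pi^2}{15m^2}-O(m^{-3}).
\]
Hence $S_\R(\Lambda_m)<S(\Lambda_m)$ for every sufficiently large even $m$.
\end{theorem}

To prove Theorem~\ref{thm:main} for a cubic polynomial $p$, we replace Newman's uniform average by a weighted average of $|p|^2$ over three points which depend on the arguments of the coefficients. The points and weights are encoded by four vectors in $\C^3$ with a Toeplitz Gram matrix, and the average becomes a sum of three squares. When equality holds, the three points are maximum points of $|p|$, and the linear relation among the four vectors identifies $p$. A weighted form of Newman's average then handles all other sets of four frequencies, apart from two affine classes, for which we again construct suitable vectors. The proof of Theorem~\ref{thm:realcomplex} is independent of the rest and is given in the last section.

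Throughout, inner products are linear in the first variable. For an algebraic polynomial $p$ we write $\norm p_\infty=\max_{z\in\T}|p(z)|$.

\section{The model polynomials}\label{sec:models}

The fact that the polynomials \eqref{eq:models} have ratio at least $5/3$ is due to Neuwirth \cite{Neuwirth2026}. We include a short verification.

Since
\[
 |w\mp3s|^2=(1\pm3s)^2+8(1-s^2)=(3\pm s)^2,
\]
the moduli of the coefficients of $P_\tau$ add up to $6+9=15$. For real $\theta$ put
\[
 X=9\cos\theta-2\cos3\theta,\qquad
 Y=4\sqrt2\cos3\theta,\qquad
 Z=6\sin3\theta-3\sin\theta.
\]
Then
\begin{align*}
 e^{-3i\theta}P_\tau(e^{2i\theta})
 &=2w\cos3\theta+6is\sin3\theta+9\cos\theta-3is\sin\theta\\
 &=X+i(Y\cos\tau+Z\sin\tau).
\end{align*}
By the Cauchy--Schwarz inequality,
\[
 |P_\tau(e^{2i\theta})|^2\le X^2+Y^2+Z^2
 =81\cos^2\theta+9\sin^2\theta+36-36\cos2\theta=81.
\]
Therefore $\norm{P_\tau}_\infty\le9$. Once the inequality in Theorem~\ref{thm:main} is established, it follows that all the functions described there attain equality.

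\section{The sharp bound for cubic polynomials}\label{sec:cubic}

We use the classical representation of positive semidefinite Toeplitz matrices, due to Carath\'eodory and Toeplitz; see \cite[Chapter~4]{GrenanderSzego1958}. We recall its standard proof in the form that we need.

\begin{lemma}\label{lem:toeplitz}
Let $v_0,\ldots,v_N$ span a complex Hilbert space $H$ of dimension $r\ge1$, and suppose that $\ip{v_j}{v_k}$ depends only on $k-j$. Then there are distinct points $z_1,\ldots,z_r\in\T$ and positive numbers $\mu_1,\ldots,\mu_r$, with sum $\norm{v_0}^2$, such that every polynomial $p(z)=\sum_{j=0}^Nc_jz^j$ satisfies
\begin{equation}\label{eq:average}
 \Bigl\|\sum_{j=0}^Nc_jv_j\Bigr\|^2
 =\sum_{k=1}^r\mu_k|p(z_k)|^2
 \le\norm{v_0}^2\norm p_\infty^2.
\end{equation}
\end{lemma}

\begin{proof}
The families $v_0,\ldots,v_{N-1}$ and $v_1,\ldots,v_N$ have the same Gram matrix. Hence there is a unitary operator $U$ on $H$ with $Uv_j=v_{j+1}$ for $0\le j<N$. Write $v_0=\sum_kx_k$, where the $x_k$ are nonzero eigenvectors of $U$ with distinct eigenvalues $z_k$. They are mutually orthogonal, and $v_j=\sum_kz_k^jx_k$. In particular they span $H$, so there are $r$ of them. Since $\sum_jc_jv_j=\sum_kp(z_k)x_k$, the assertion holds with $\mu_k=\norm{x_k}^2$.
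\end{proof}

Let $p(z)=c_0+c_1z+c_2z^2+c_3z^3$. Replacing $p(z)$ by $ap(bz)$ with suitable $a,b\in\T$, we may assume that
\begin{equation}\label{eq:normalization}
 c_1\ge0,\qquad c_2\ge0.
\end{equation}
Choose $\xi,\eta\in\T$ with $\xi c_0=|c_0|$ and $\eta c_3=|c_3|$, and set
\[
 A:=c_1+c_2,\qquad B:=|c_0|+|c_3|.
\]
Consider the following vectors in $\C^3$:
\begin{equation}\label{eq:vectors}
 v_0=(0,1,3\xi),\quad
 v_1=(\sqrt6,2,0),\quad
 v_2=(\sqrt6,-2,0),\quad
 v_3=(0,-1,3\eta).
\end{equation}
Each has squared norm $10$, and
\[
 \ip{v_0}{v_1}=\ip{v_1}{v_2}=\ip{v_2}{v_3}=2,
 \qquad
 \ip{v_0}{v_2}=\ip{v_1}{v_3}=-2.
\]
The only pair with $k-j=3$ is $(j,k)=(0,3)$, so Lemma~\ref{lem:toeplitz} applies for all values of $\xi$ and $\eta$. Writing out the three coordinates of $\sum_jc_jv_j$, we obtain
\begin{equation}\label{eq:squares}
 6A^2+|c_0+2c_1-2c_2-c_3|^2+9B^2\le10\norm p_\infty^2.
\end{equation}
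The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:CS}
 (A+B)^2\le\Bigl(\frac16+\frac19\Bigr)(6A^2+9B^2)
 \le\frac{25}9\norm p_\infty^2.
\end{equation}
This is the inequality of Theorem~\ref{thm:main} for frequencies in arithmetic progression.

\section{Equality for cubic polynomials}\label{sec:equality}

Keep the notation of Section~\ref{sec:cubic}, including \eqref{eq:normalization}, and suppose that $p\ne0$ attains equality. Scale $p$ so that $\norm p_\infty=9$ and $A+B=15$. Equality in \eqref{eq:CS} forces $6A=9B$, and it forces the middle term of \eqref{eq:squares} to vanish. Hence
\[
 A=9,\qquad B=6,\qquad c_3-c_0=2(c_1-c_2).
\]
With $s:=(c_1-c_2)/3$ and $w:=(c_0+c_3)/2$, this yields
\begin{equation}\label{eq:coefficients}
 c_0=w-3s,\quad c_1=\frac32(3+s),\quad c_2=\frac32(3-s),\quad c_3=w+3s.
\end{equation}
Here $s$ is real, and $|s|\le1$ because $6|s|=|c_3-c_0|\le B$. We have to determine $w$.

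The vectors \eqref{eq:vectors} span $\C^3$, so Lemma~\ref{lem:toeplitz} provides three distinct points $z_1,z_2,z_3$ with positive weights. As \eqref{eq:squares} is an equality, so is \eqref{eq:average}, and therefore
\[
 |p(z_k)|=9\qquad(k=1,2,3).
\]
These points are determined by the linear relation
\[
 4\eta v_0-(\xi+\eta)v_1+(\xi+\eta)v_2-4\xi v_3=0.
\]
Indeed, applying \eqref{eq:average} to the cubic polynomial
\[
 q(z):=4\eta-(\xi+\eta)z+(\xi+\eta)z^2-4\xi z^3
\]
shows that $z_1,z_2,z_3$ are its zeros.

On $\T$, both $81-|p|^2$ and $|q|^2$ are nonnegative trigonometric polynomials of degree at most $3$. Both vanish at every $z_k$, necessarily to order at least two. After multiplication by $z^3$, they become algebraic polynomials of degree at most $6$ divisible by $q^2$. Since $q\ne0$, there is a constant $C$ such that
\begin{equation}\label{eq:factorization}
 81-|p(z)|^2=C|q(z)|^2\qquad(z\in\T).
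\end{equation}
The coefficients of $z^3$ and $z^2$ in \eqref{eq:factorization} give, respectively,
\[
 \overline{c_0}\,c_3=16C\xi\overline\eta,
 \qquad
 -(c_2\overline{c_0}+c_1c_3)=8C(1+\xi\overline\eta).
\]
We have $\overline{c_0}\,c_3=|c_0c_3|\,\xi\overline\eta$, so the first equation says that $16C=|c_0c_3|$. The second one becomes
\begin{equation}\label{eq:second}
 -(c_2\overline{c_0}+c_1c_3)=\frac12\bigl(|c_0c_3|+\overline{c_0}\,c_3\bigr).
\end{equation}
By \eqref{eq:coefficients}, the real part of the left side of \eqref{eq:second} is $-9\re w-9s^2$. The real part of the right side is
\[
 \frac14\bigl(B^2-|c_3-c_0|^2\bigr)=9-9s^2.
\]
Consequently $\re w=-1$.

It follows that $|c_0|^2-|c_3|^2=-12s\re w=12s$. Dividing by $|c_0|+|c_3|=6$, we find $|c_0|-|c_3|=2s$, and hence $|c_0|=3+s$. Finally,
\[
 (\im w)^2=|c_0|^2-(\re c_0)^2=(3+s)^2-(1+3s)^2=8(1-s^2).
\]
We can therefore choose $\tau$ with $s=\sin\tau$ and $\im w=2\sqrt2\cos\tau$, and then $p=P_\tau$. Undoing the normalizations proves Theorem~\ref{thm:main} for arithmetic progressions.

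\section{The remaining sets of four frequencies}\label{sec:remaining}

To finish the proof of Theorem~\ref{thm:main}, we show that $S(\Lambda)<5/3$ whenever $\Lambda$ has four elements and is not an arithmetic progression. Define the \emph{relative gaps} of $\Lambda$ by
\[
 g_j:=\frac{\lambda_j-\lambda_{j-1}}{\lambda_3-\lambda_0},\qquad j=1,2,3.
\]
They are positive and add up to $1$. The first lemma inserts one factor of a Riesz product into Newman's average.

\begin{lemma}\label{lem:generic}
If one of the relative gaps is different from the other two and from $1/2$, then $S(\Lambda)^2\le7/3$.
\end{lemma}

\begin{proof}
We may assume that $\lambda_0=0$ and $\lambda_3=1$. After translating the variable $t$, we may also assume that $|c_0+c_3|=|c_0|+|c_3|$. For $n\in\Z$,
\[
 f(2\pi n)=(c_0+c_3)+c_1e^{2\pi i\lambda_1n}+c_2e^{2\pi i\lambda_2n}.
\]
Modulo $1$, the three pairs of frequencies in this sum have differences $\pm g_1$, $\pm g_2$ and $\pm g_3$. Let $g$ be the gap in the hypothesis, let $\alpha,\beta$ be the moduli of the two terms in the corresponding pair, and let $\gamma$ be the modulus of the third term. Thus $\alpha+\beta+\gamma=\sum_j|c_j|$, and for some real $\varphi$,
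\[
 |f(2\pi n)|^2=\alpha^2+\beta^2+\gamma^2+2\alpha\beta\cos(2\pi gn+\varphi)+R(n).
\]
Here $R$ is a linear combination of the sequences $e^{\pm2\pi ig'n}$, with $g'$ ranging over the other two gaps. None of the numbers $g$, $2g$, $g'$, $g+g'$, $g-g'$ is an integer. Multiply by the nonnegative weight $1+\cos(2\pi gn+\varphi)$, average over $|n|\le L$, and let $L\to\infty$. The weight has mean $1$, and we obtain
\[
 \norm f_\infty^2\ge\alpha^2+\beta^2+\gamma^2+\alpha\beta
 \ge\frac34(\alpha+\beta)^2+\gamma^2.
\]
By the Cauchy--Schwarz inequality, $(\alpha+\beta+\gamma)^2\le(\frac43+1)\norm f_\infty^2$.
\end{proof}

If the three gaps are distinct, Lemma~\ref{lem:generic} applies. If exactly two are equal, it applies unless the third is $1/2$. Up to affine maps, including reflections, we are left with $\{0,1,3,4\}$ and $\{0,1,2,4\}$. In the next two proofs, $c_j$ denotes the coefficient of $z^j$ in a polynomial $p$ of degree at most $4$, and $\xi,\eta\in\T$ are chosen so that $\xi c_0=|c_0|$ and $\eta c_4=|c_4|$.

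\begin{lemma}\label{lem:0134}
We have $S(\{0,1,3,4\})^2\le21/8$.
\end{lemma}

\begin{proof}
Here $c_2=0$, and after replacing $p(z)$ by $ap(bz)$ with $a,b\in\T$ we may assume that $c_1,c_3\ge0$. In $\C^4$ take
\begin{gather*}
 v_1=(\sqrt6,\sqrt3,0,0),\qquad v_3=(\sqrt6,-\sqrt3,0,0),\\
 v_0=(0,0,1,\sqrt8\,\xi),\qquad v_2=(0,0,3,0),\qquad v_4=(0,0,1,\sqrt8\,\eta).
\end{gather*}
For $k-j=0,1,2,3$, the inner product $\ip{v_j}{v_k}$ equals $9,0,3,0$, respectively. Apply Lemma~\ref{lem:toeplitz} and keep only the first and last coordinates. This gives
\[
 6(c_1+c_3)^2+8(|c_0|+|c_4|)^2\le9\norm p_\infty^2.
\]
The result follows from the Cauchy--Schwarz inequality, since $9(\frac16+\frac18)=\frac{21}8$.
\end{proof}

For the last set, several diagonals of the Gram matrix will depend on $\xi$ and $\eta$.

\begin{lemma}\label{lem:0124}
We have $S(\{0,1,2,4\})^2\le2+\frac{12}{49}+\frac{12}{23}$.
\end{lemma}

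\begin{proof}
Now $c_3=0$, and we may assume that $c_1,c_2\ge0$. Put $\alpha=1/7$ and $\beta=2/3$, and define $\sigma,\omega>0$ by
\[
 \sigma^2=1-\alpha^2=\frac{48}{49},
 \qquad
 \omega^2=1-\alpha^2-\frac{\beta^2}{\sigma^2}
 =\frac{2783}{5292}=\frac{23}{12}\Bigl(\frac{11}{21}\Bigr)^2.
\]
The number
\[
 \zeta:=\frac{7\eta-3\overline\xi+\xi^2\eta^2}{11}
\]
has modulus at most $1$. In $\C^5$ take
\begin{align*}
 v_0&=\bigl(0,\ \alpha\xi,\ \beta\overline\eta/\sigma,\ \omega\xi,\ 0\bigr),\\
 v_1&=(1,0,0,0,0),\\
 v_2&=(0,1,0,0,0),\\
 v_3&=\bigl(\alpha\overline\xi,\ 0,\ \sigma,\ 0,\ 0\bigr),\\
 v_4&=\bigl(\beta\eta,\ \alpha\overline\xi,\ -\alpha\beta\xi\eta/\sigma,\ \omega\zeta,\ \omega\sqrt{1-|\zeta|^2}\bigr).
\end{align*}
These are unit vectors; for $v_4$ we use $\beta^2+\alpha^2\beta^2/\sigma^2=\beta^2/\sigma^2$. For all admissible $j$,
\[
 \ip{v_j}{v_{j+1}}=0,\qquad
 \ip{v_j}{v_{j+2}}=\alpha\xi,\qquad
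 \ip{v_j}{v_{j+3}}=\beta\overline\eta.
\]
Thus Lemma~\ref{lem:toeplitz} gives $\|\sum_jc_jv_j\|\le\norm p_\infty$.

Consider the linear functional
\[
 \ell(x_1,\ldots,x_5):=x_1+x_2+\frac{\sigma\xi\eta}{2}\,x_3+\frac{11}{21\omega}\,x_4.
\]
It satisfies $\ell(v_1)=\ell(v_2)=1$, and
\begin{align*}
 \ell(v_0)&=\Bigl(\frac17+\frac13+\frac{11}{21}\Bigr)\xi=\xi,\\
 \ell(v_4)&=\frac23\eta+\frac17\overline\xi-\frac1{21}\xi^2\eta^2+\frac{11}{21}\zeta=\eta.
\end{align*}
Since $c_3=0$, we conclude that
\[
 \sum_j|c_j|=\ell\Bigl(\sum_jc_jv_j\Bigr)\le\norm\ell\norm p_\infty,
\]
where
\[
 \norm\ell^2=2+\frac{\sigma^2}4+\Bigl(\frac{11}{21\omega}\Bigr)^2
 =2+\frac{12}{49}+\frac{12}{23}.
 \qedhere
\]
\end{proof}

The bounds in Lemmas~\ref{lem:generic}, \ref{lem:0134} and~\ref{lem:0124} are all smaller than $25/9$. For the last one, note that
\[
 \frac{12}{49}+\frac{12}{23}=\frac{864}{1127}<\frac79.
\]
Together with Sections~\ref{sec:models}--\ref{sec:equality}, this proves Theorem~\ref{thm:main}.

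\section{Real and complex unconditional constants}\label{sec:realcomplex}

We turn to Theorem~\ref{thm:realcomplex}. Let $m$ be a large even integer and let
\[
 (\lambda_0,\lambda_1,\lambda_2,\lambda_3)=(0,1,m,m^2).
\]
All implied constants below are absolute.

We begin with the real constant. Let $f(t)=\sum_jc_je^{i\lambda_jt}$ and $\varepsilon_j=(-1)^{s_j}$, with $s_j\in\{0,1\}$. Changing all four signs if necessary, assume that $s_0=0$. Set
\[
 t_0:=\pi\Bigl(s_1+\frac{s_2}m+\frac{s_3}{m^2}\Bigr),
 \qquad
 \delta:=\frac\pi{2m}.
\]
Because $m$ is even, $e^{i(\lambda_jt_0-\delta)}=\varepsilon_je^{i\varphi_j}$, where
\[
 \varphi_0=\varphi_3=-\delta,\qquad
 \varphi_1=(2s_2-1)\delta+\frac{\pi s_3}{m^2},\qquad
 \varphi_2=(2s_3-1)\delta.
\]
It follows that
\[
 \frac12\bigl(e^{-i\delta}f(t+t_0)+e^{i\delta}f(t-t_0)\bigr)
 =\sum_{j=0}^3\varepsilon_j(\cos\varphi_j)\,c_je^{i\lambda_jt},
\]
and the left side has modulus at most $\norm f_\infty$. We have $\cos\varphi_j=\cos\delta$ for $j\ne1$, while $\cos\varphi_1=\cos\delta+O(m^{-3})$. Since $|c_1|\le\norm f_\infty$,
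\[
 \cos\delta\,\Bigl\|\sum_{j=0}^3\varepsilon_jc_je^{i\lambda_jt}\Bigr\|_\infty
 \le\bigl(1+O(m^{-3})\bigr)\norm f_\infty.
\]
Hence
\begin{equation}\label{eq:real}
 S_\R(\Lambda_m)\le1+\frac{\pi^2}{8m^2}+O(m^{-3}).
\end{equation}

For the complex constant we use coefficients whose arguments are multiples of $2\pi/3$. Let
\[
 F(t):=\sum_{j=0}^3a_je^{i(\lambda_jt+\theta_j)},
 \qquad
 a_0=a_1=a_2=\frac3{10},\quad a_3=\frac1{10},
\]
where
\[
 \theta_0=\theta_1=0,\qquad
 \theta_2=-\frac{2\pi}3,\qquad
 \theta_3=m\theta_2+\frac{2\pi}3.
\]
Fix $t$, write $F(t)=|F(t)|e^{i\psi}$, and let $x_j\in(-\pi,\pi]$ be congruent to $\lambda_jt+\theta_j-\psi$ modulo $2\pi$. Then
\begin{equation}\label{eq:deficit}
 1-|F(t)|=\sum_{j=0}^3a_j(1-\cos x_j).
\end{equation}
Eliminating $t$ and $\psi$, we obtain the following congruences modulo $2\pi$:
\begin{equation}\label{eq:congruences}
 m(x_1-x_0)-(x_2-x_0)\equiv\frac{2\pi}3,
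 \qquad
 m(x_2-x_0)-(x_3-x_0)\equiv-\frac{2\pi}3.
\end{equation}

Suppose first that $1-|F(t)|\le2m^{-2}$. By \eqref{eq:deficit}, every $x_j$ is $O(m^{-1})$. By \eqref{eq:congruences}, each of the numbers $m(x_1-x_0)$, $m(x_2-x_0)$ and $m(x_1-x_2)$ then lies within $O(m^{-1})$ of $\pm2\pi/3+2\pi\Z$. Thus the mutual distances of $x_0,x_1,x_2$ are at least
\[
 \rho:=\frac{2\pi}{3m}-O(m^{-2}).
\]
The largest and the smallest of these three numbers differ by at least $2\rho$, so $x_0^2+x_1^2+x_2^2\ge2\rho^2$. Returning to \eqref{eq:deficit},
\[
 1-|F(t)|\ge\frac3{20}\bigl(x_0^2+x_1^2+x_2^2\bigr)-O(m^{-4})
 \ge\frac{2\pi^2}{15m^2}-O(m^{-3}).
\]
The same lower bound for $1-|F(t)|$ holds when $1-|F(t)|>2m^{-2}$, because $2\pi^2/15<2$. It therefore holds for every $t$. As $\sum_ja_j=1$, we get
\begin{equation}\label{eq:complex}
 S(\Lambda_m)\ge\frac1{\norm F_\infty}\ge1+\frac{2\pi^2}{15m^2}-O(m^{-3}).
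\end{equation}
Since $2/15>1/8$, the estimates \eqref{eq:real} and \eqref{eq:complex} prove Theorem~\ref{thm:realcomplex}.

\end{document}
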